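\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{hypotheses}{Hypotheses}
\newtheorem*{hypothesis}{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\ee}{\mathrm e}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Aut}{Aut}

\title[Local moduli of structures on manifolds]{Local moduli of structures on manifolds: necessary and sufficient conditions, with applications to CR, hyperbolic and Sasakian structures}
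\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an arbitrary tame action of a tame Fr\'echet Lie group, we give necessary and sufficient conditions for the existence of a Kuranishi type space, and for that of a local moduli space. They involve only the linearized action. No properness, ellipticity, invariant connection or property of the isotropy group is assumed. We apply them to nondegenerate CR structures in every dimension, to smooth conjugacy near structurally stable diffeomorphisms, and to Sasakian structures.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The local moduli problem asks for a description, up to isomorphism, of the geometric structures close to a given one $J_0$. The solutions of Kuranishi for complex structures \cite{Ku} and of Ebin for Riemannian metrics \cite{Eb} have a common shape. A group $G$ acts on the structures, and one finds a subset $K$ into which every nearby structure is moved by an element of $G$ depending smoothly on it.

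Meersseman and Nicolau \cite{MN} turned this into a general theory. They call $K$ a \emph{Kuranishi type space} if the local orbit of $J_0$ meets it only once, and a \emph{local moduli space} if the same is true of every local orbit. Their existence theorem rests on five hypotheses (H1)--(H5) about a Banach model of the action. Three more, (H6)--(H8), including the existence of an invariant affine connection, are used to return to $C^\infty$ structures. Local moduli spaces need two further hypotheses, and the Fischer--Grauert property is left as an assumption.\smallskip

This paper has two purposes:
\begin{itemize}
\item to replace these sufficient conditions by necessary and sufficient ones, directly for $C^\infty$ structures;
\item to use the result for structures whose linearized action is not elliptic.
\end{itemize}

Let $P_J$ be the linearized action at the structure $J$. Theorem \ref{main} says the following. \emph{A Kuranishi type space exists if and only if there is a smooth tame family of operators $\theta_J$ such that $\theta_JP_J$ is a projection for the integrable $J$ near $J_0$, and $P_J\theta_JP_J=P_J$ at $J_0$. A local moduli space exists if and only if one can have $P_J\theta_JP_J=P_J$ for all these $J$.} When the isotropy is finite-dimensional, the product decomposition of \cite{MN} exists exactly when $P_J$ has a tame family of left inverses on a subspace of finite codimension. In that case the Fischer--Grauert property is automatic for second countable groups, and $K$ is a local moduli space exactly when the dimension of the isotropy is constant. Two examples show that a condition at $J_0$ alone is not enough, and that the Fischer--Grauert property can fail for infinite-dimensional isotropy.\smallskip

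The closest earlier results in the Fr\'echet category are the slice theorem of Subramaniam for elliptic actions \cite{Su} and its generalization by Diez and Rudolph \cite[Theorem 3.28]{DR1}. The latter produces a linear slice. It requires a proper action, an isotropy group which is a principal Lie subgroup, and a Riemannian exponential map adapted to the orbit. In \cite[Remark 4.12]{DR2} the same authors suggest that a near-slice should follow from uniform regularity, which means that $P_J$ stays invertible between two \emph{fixed} complemented subspaces. This is stronger than our conditions. Recently Cort\'es and Pilatus \cite{CP} gave a Nash--Moser proof of Kuranishi's theorem, pointing out that diffeomorphisms do not act smoothly on Sobolev completions.\smallskip

The difficulty is the following. In Banach spaces one imposes the linear gauge condition $\theta_{J_0}(J-J_0)=0$. When derivatives are lost, $\theta_{J_0}P_J$ has no reason to be invertible for $J\neq J_0$. One would like a nonlinear gauge condition $F(J)=0$ with $DF=\theta$, but the one-form $\theta$ is not closed. We use the fact that \emph{every tame one-form is exact up to a small regularizing error}. The primitive is a paraproduct. The idea of paraproducts is due to Bony \cite{Bo}, and their relation with the Nash--Moser method to H\"ormander \cite{Ho}; see also \cite{AS}. Here they are applied to abstract tame families, and they serve to construct the equation, which is then solved by Hamilton's inverse function theorem \cite{Ha}.\smallskip

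The general theory is in Section \ref{existence}. In Section \ref{bundles} we show that ellipticity of $P_{J_0}$, or of a prolongation, suffices by itself (Theorem \ref{mainsmooth}). Section \ref{examples} treats Levi-nondegenerate CR structures, for which slices were constructed in dimension three by Cheng and Lee \cite{CL} and by Bland and Duchamp \cite{BD}. It also treats smooth conjugacy near any $C^1$ structurally stable diffeomorphism. In Section \ref{sasaki} we prove that a Sasakian structure has a local moduli space if and only if its automorphism group is one-dimensional.

Two limits should be stated. The group is always a tame Lie group, so the purely topological groups allowed in \cite{MN} are not covered. And in general $K$ is only a smooth retract: we do not claim that it is a manifold or an analytic space (see Remark \ref{manifold}).

\section{Existence of local moduli sections and spaces}\label{existence}

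\subsection{Global setting}\label{setting}

We work in the tame category of \cite{Ha}. It contains the Banach spaces and the spaces of smooth sections over a compact manifold. Maps are smooth and tame and are regarded as germs, so neighborhoods are shrunk without notice. A \emph{family} is a smooth tame family of linear maps. It is \emph{invertible} if the inverses exist and form a family.

Let $G$ be a tame Lie group with Lie algebra $\g$, acting smoothly and tamely on the right on a tame manifold $\E$. Let $\I\subset\E$ be any invariant subset, whose points are the integrable structures, and let $J_0\in\I$. We identify a neighborhood of $J_0$ with a convex neighborhood of $0$ in a tame space $Y$, so that $J_0=0$. A \emph{chart} of $G$ is a local isomorphism $\phi:(\g,0)\to(G,e)$ with $D\phi(0)=I$. Put
\[
P_J\xi=\frac{d}{dt}\Big|_{t=0}J\cdot\phi(t\xi),\qquad E_J=\ker P_J,\qquad P_0=P_{J_0},\qquad E=E_{J_0}.
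\]
If $g_*$ denotes the differential of $J\mapsto J\cdot g$, then
\begin{equation}\label{equiv}
\frac{d}{dt}J\cdot g_t=P_{J\cdot g_t}(g_t^{-1}\dot g_t),\qquad g_*P_J=P_{J\cdot g}\Ad_g^{-1}.
\end{equation}

The following notions are those of \cite{MN}, with the retraction onto $K$ separated from the product decomposition.

\begin{definition}
A \emph{local section} is a map $\gamma:(\E,J_0)\to(G,e)$ such that, for all $J\in\I$,
\[
\Xi(J):=J\cdot\gamma(J)\quad\text{belongs to}\quad K:=\{J\in\I\mid\gamma(J)=e\}.
\]
We usually denote it by $K$. Consider the implication
\begin{equation}\label{MC}
J\in K,\quad J\cdot g\in K\quad\Longrightarrow\quad J\cdot g=J.
\end{equation}
\begin{enumerate}
\item $K$ is \emph{minimal at $J$} if \eqref{MC} holds for $g$ near $e$. It is a \emph{Kuranishi type space} if it is minimal at $J_0$.
\item $K$ is a \emph{local moduli space} if \eqref{MC} holds for $(J,g)$ near $(J_0,e)$.
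\item $K$ is \emph{split} if there are a tame splitting $\g=E\oplus E^\perp$, a chart $\phi$ and a map $\sigma:(\E,J_0)\to(E^\perp,0)$ such that $\gamma=\phi(\sigma)^{-1}$ and
\begin{equation}\label{split}
\sigma(J\cdot\phi(\xi))=\xi\qquad\text{for }(\xi,J)\in E^\perp\times K.
\end{equation}
Then $(\xi,J)\mapsto J\cdot\phi(\xi)$ is a local isomorphism from $E^\perp\times K$ to $\I$, with inverse $(\sigma,\Xi)$.
\end{enumerate}
\end{definition}

\subsection{Regularizing families}

We recall what is needed from \cite{Ha}. A tame space is a tame direct summand of a space of exponentially decreasing sequences in a Banach space. Truncating sequences gives operators $S_n$, $n\ge0$, with $S_0=0$, and an integer $\delta$ such that
\begin{gather}
\|S_nx\|_{k+l}\le C\ee^{nl}\|x\|_{k+\delta},\qquad
\|x-S_nx\|_k\le C\ee^{-nl}\|x\|_{k+l+\delta},\label{smoothing}\\
\|x\|_m^2\le C\|x\|_\delta\|x\|_{2m+2\delta}.\label{interp}
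\end{gather}
Here $k,l,m\geq0$, the constants do not depend on $n$, and $\|\cdot\|_\delta$ is a norm. We put $\Delta_n=S_{n+1}-S_n$.

For a smooth tame family $B(p)$ of multilinear maps, there is $r$ such that, for $p$ near a given compact set and all $k\ge 0$,
\begin{equation}\label{tame}
\|B(p)(x_1,\dots,x_j)\|_k\le C_k\Big(\sum_i\|x_i\|_{k+r}\prod_{l\ne i}\|x_l\|_r+\|p\|_{k+r}\prod_l\|x_l\|_r\Big)
\end{equation}
\cite[II.2.1.7--8]{Ha}. If the inverses of a family exist and are continuous and tame, the family is invertible \cite[II.3.1.1]{Ha}. A map whose derivative is an invertible family is a local isomorphism; this is the Nash--Moser theorem \cite[III.1.1.1]{Ha}.

\begin{definition}
A family $R(p)$ is \emph{regularizing} if there are an integer $s$ and a neighborhood of $p=0$ on which
\[
\|R(p)x\|_k\le C_k\|p\|_{k+s}\|x\|_s\qquad\text{for all }k\ge0 .
\]
\end{definition}

\begin{lemma}\label{ideal}
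Regularizing families are stable under sums, under composition on either side with any family, and under substitutions $p=p(q)$ with $p(0)=0$. If $R$ is a regularizing family of endomorphisms, then $I+R$ is invertible. Moreover the binomial series $(I+4R)^{-1/2}$ converges and equals $I+RW$ for some family $W$.
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{tame}. For substitutions, note that \eqref{tame} applied to $p(q)=\int_0^1Dp(tq)q\,dt$ gives $\|p(q)\|_k\le C_k\|q\|_{k+r}$.

Shrink the neighborhood so that $\|Rx\|_s\le\frac18\|x\|_s$. Then, for $j\ge1$,
\[
\|R^jx\|_k\le C_k8^{1-j}\|p\|_{k+s}\|x\|_s .
\]
So power series in $R$ of radius at least $1/4$ converge absolutely and locally uniformly, and they multiply as usual. For $|c|<5$ the Neumann series gives a continuous tame inverse of $I+cR$, which is therefore smooth and tame in $(c,p)$. Finally, comparison of the power series shows that we can take
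\[
W=-\int_0^1c(t)\,(I+c(t)R)^{-1}dt,\qquad c(t)=4\sin^2(\pi t).\qedhere
\]
\end{proof}

Let now $L(p)$ be a family whose parameter $p=(a,b)$ has two components; the second may be absent. Its \emph{paraproduct} with respect to $a$ is
\[
T_L(p)x=\sum_{n\ge0}L(S_na,b)\,\Delta_nx .
\]

\begin{lemma}\label{para}
Near $p=0$, $T_L$ is a family with the following properties.
\begin{enumerate}
\item $T_L-L$ is regularizing.
\item If $p$ and $x$ are functions of a parameter and vanish at its origin, then $\dot a\mapsto(\partial_aT_L(p)\dot a)\,x$ is regularizing.
\item If $L$ is defined on the space of the variable $a$, then $A(p)=T_L(p)a$ vanishes for $a=0$, and $\partial_aA-L$ is regularizing.
\end{enumerate}
\end{lemma}

\begin{proof}
The $S_n$ are equicontinuous, so all the terms are defined on one neighborhood of $0$. For a given $p$, the points $(S_na,b)$ together with $p$ form a compact set. Each derivative of $L$ satisfies \eqref{tame} on a neighborhood of this set, which by equicontinuity contains all the $(S_na',b')$ for $p'$ near $p$. Since $\|\Delta_nx\|_k\le C\ee^{-n}\|x\|_{k+\delta+1}$, the series and its termwise derivatives converge locally uniformly, with tame bounds. So $T_L$ is a family.

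Let $r$ be as in \eqref{tame} for the bilinear family $\partial_aL$ near $0$. Put $s=r+\delta+1$ and assume $\|p\|_s\le1$. We have
\[
(L-T_L)x=\sum_n\big(L(a,b)-L(S_na,b)\big)\Delta_nx .
\]
By the mean value formula, the $k$-th norm of the $n$-th term is at most a constant times
\[
\|a-S_na\|_{k+r}\|\Delta_nx\|_r+\|a-S_na\|_r\big(\|\Delta_nx\|_{k+r}+\|p\|_{k+s}\|\Delta_nx\|_r\big).
\]
By \eqref{smoothing},
\[
\|a-S_na\|_r\le C_k\ee^{-n(k+1)}\|p\|_{k+s},\qquad \|\Delta_nx\|_{k+r}\le C_k\ee^{nk}\|x\|_s .
\]
The other two products contain $\|\Delta_nx\|_r\le C\ee^{-n}\|x\|_s$. So the $n$-th term is at most $C_k\ee^{-n}\|p\|_{k+s}\|x\|_s$, which proves (1).

Likewise, the $n$-th term of $(\partial_aT_L\dot a)x$ is bounded by a constant times
\[
\|S_n\dot a\|_{k+r}\|\Delta_nx\|_r+\|S_n\dot a\|_r\big(\|\Delta_nx\|_{k+r}+\|p\|_{k+s}\|\Delta_nx\|_r\big).
\]
In the first product we use $\|S_n\dot a\|_{k+r}\le C_k\ee^{nk}\|\dot a\|_s$ and $\|\Delta_nx\|_r\le C_k\ee^{-n(k+1)}\|x\|_{k+s}$. Summing over $n$,
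\[
\|(\partial_aT_L\dot a)x\|_k\le C_k\big(\|x\|_{k+s}+\|p\|_{k+s}\|x\|_s\big)\|\dot a\|_s ,
\]
which gives (2). Since $\partial_aA\,\dot a=T_L\dot a+(\partial_aT_L\dot a)a$, (3) follows.
\end{proof}

Our hypotheses will hold only on $\I$, which need not be a manifold. The same lemma takes care of this. Call a family depending on $(\xi,J)\in\g\times Y$, or on $J$ alone, \emph{negligible} if it is the sum of a regularizing family and a family which vanishes whenever $J\in\I$. We write $L\equiv L'$ if $L-L'$ is negligible. This relation is compatible with composition and with the substitution of $J\cdot\phi(\xi)$ for $J$. It implies equality at the origin.

\begin{proposition}\label{IFT}
Let $\Psi:(\g\times Y,0)\to(\g,0)$ satisfy $\partial_\xi\Psi\equiv M$, where $M$ is invertible. Then there is a map $\tau:(Y,0)\to(\g,0)$ such that, for $(\xi,J)$ near the origin with $J\in\I$,
\[
\Psi(\xi,J)=0\iff\xi=\tau(J).
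\]
\end{proposition}

\begin{proof}
Write $\partial_\xi\Psi=M+R+N$, with $R$ regularizing and $N=0$ for $J\in\I$. Put $\tilde\Psi=\Psi-T_N(\xi,J)\xi$, the paraproduct being taken with respect to $\xi$ only. Then $\tilde\Psi=\Psi$ for $J\in\I$. By Lemma \ref{para}(3), $\partial_\xi\tilde\Psi-M$ is regularizing, so $\partial_\xi\tilde\Psi$ is invertible by Lemma \ref{ideal}. Apply the Nash--Moser theorem to $(\xi,J)\mapsto(\tilde\Psi(\xi,J),J)$.
\end{proof}

\subsection{Existence of a local section}

We first choose a good chart of $G$. For any chart $\phi$, the family $\beta_\phi(\xi)=\phi(\xi)^{-1}D\phi(\xi)$ is invertible. By Lemma \ref{para}(3), the derivative of $B(\xi)=T_{\beta_\phi}(\xi)\xi$ differs from $\beta_\phi$ by a regularizing family. Hence $B$ is a local isomorphism, and the chart $\psi=\phi\circ B^{-1}$ satisfies $\beta_\psi\equiv I$. From now on we write $J'=J\cdot\psi(\xi)$. By \eqref{equiv}, for any map $F$,
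\begin{equation}\label{chain}
\partial_\xi[F(J')]\equiv DF(J')P_{J'} .
\end{equation}

\begin{hypotheses}\hfill
\begin{description}
\item[(L1)] There is a family $\theta_J:Y\to\g$ such that $\theta_JP_J$ is a projection for all $J\in\I$, and $P_0\theta_{J_0}P_0=P_0$.
\item[(L2)] There is a family $\theta_J:Y\to\g$ such that $P_J\theta_JP_J=P_J$ for all $J\in\I$.
\end{description}
\end{hypotheses}

Clearly a family as in (L2) also satisfies (L1).

\begin{proposition}\label{exist}
Assume {\rm(L1)}. There is a map $F:(\E,J_0)\to(\g,0)$ with $DF(J)P_J\equiv\theta_JP_J$ such that $K=\I\cap F^{-1}(0)$ is a local section.
\end{proposition}

\begin{proof}
Put $Q=\theta P$ and $N=Q^2-Q$, so that $N$ vanishes on $\I$. We first replace $Q$ by a projection whose derivative is harmless. Let $T=T_Q$. Since $T-Q$ is regularizing, so is
\[
u=T^2-T-N .
\]
By Lemma \ref{ideal}, there is a family $v$ such that
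\[
\Pi:=\tfrac12I+(I+4u)^{-1/2}\big(T-\tfrac12I\big)=T+uv .
\]
Thus $\Pi\equiv Q$. For $J\in\I$, the operator $u$ commutes with $T$ and $(2T-I)^2=I+4u$. Hence $(2\Pi-I)^2=I$, that is, $\Pi(J)$ is a projection.

Evaluate all these families at $J'$, and let $\partial$ be the derivative with respect to $\xi$ in a direction $\eta$. We claim that if $x(\xi,J)\in\g$ vanishes at the origin, then $\eta\mapsto(\partial\Pi)x$ is negligible. Indeed
\[
(\partial\Pi)x=(\partial T)x+\big((\partial T)T+T\partial T-\partial T-\partial N\big)vx+u(\partial v)x .
\]
The terms containing $\partial T$ are regularizing by Lemmas \ref{para}(2) and \ref{ideal}. The last term is regularizing because $u$ is. Finally $\partial N=0$ for $J\in\I$, because $\I$ is invariant.

Now set
\[
A(J)=T_\theta(J)J,\qquad F(J)=\Pi(J)A(J),\qquad\Psi(\xi,J)=F(J')+\big(I-\Pi(J')\big)\xi .
\]
We have $DA\equiv\theta$ by Lemma \ref{para}(3). The claim and \eqref{chain} give
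\[
\partial_\xi[F(J')]\equiv Q^2\equiv Q,\qquad \partial_\xi\Psi\equiv Q+(I-Q)=I .
\]
The first relation at $\xi=0$ is $DF\,P\equiv Q$. By the second, Proposition \ref{IFT} provides a map $\tau$. Put $\gamma=\psi(\tau)$.

Let $J\in\I$. Applying the projection $\Pi(J')$ to the equation $\Psi(\tau(J),J)=0$ gives $F(J\cdot\gamma(J))=0$. Since $\Psi(0,J)=F(J)$, we also have $\gamma(J)=e$ if and only if $F(J)=0$.
\end{proof}

\subsection{Minimality conditions}

The next lemma uses no information on the isotropy group.

\begin{lemma}\label{minimal}
Let $K$ be a local section on which a map $F:\E\to\g$ vanishes.
\begin{enumerate}
\item If $J_1\in K$ and $P_{J_1}DF(J_1)P_{J_1}=P_{J_1}$, then $K$ is minimal at $J_1$.
\item If $\ker DF(J)\cap\im P_J=0$ for all $J\in K$, then $K$ is a local moduli space.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J_1\in K$ and let $g=\psi(\xi)$ be close to $e$. For $t\in[0,1]$, the path
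\[
J(t)=\Xi\big(J_1\cdot\psi(t\xi)\big)
\]
lies in $K$ and has the form $J_1\cdot h_t$ with $h_t$ smooth. It starts at $J_1$, and it ends at $J_1\cdot g$ if this point is in $K$. So it suffices to show that it is constant. Put $y_t=J(t)-J_1$. Then $\dot y_t$ belongs to $\ker DF(J(t))$ and to $\im P_{J(t)}$, which proves (2).

For (1), let
\[
\zeta_t=\Ad_{h_t}^{-1}\,DF(J_1)\,(h_t)_*^{-1}\dot y_t .
\]
By \eqref{equiv}, $(h_t)_*^{-1}\dot y_t\in\im P_{J_1}$, and the hypothesis gives $P_{J(t)}\zeta_t=\dot y_t$. The family $\Lambda(J)=(I-P_{J_1}DF(J))P_J$ vanishes at $J_1$, and $\Lambda(J(t))\zeta_t=\dot y_t$. By the mean value formula,
\[
\dot y_t=B_t(y_t,\dot y_t),
\]
where $B_t$ is a continuous family of bilinear maps. As $[0,1]$ is compact, there are $m$ and $C$ with $\|\dot y_t\|_\delta\le C\|y_t\|_m\|\dot y_t\|_m$. All the norms of $y_t$ and $\dot y_t$ are bounded on $[0,1]$, so \eqref{interp} yields
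\[
\|\dot y_t\|_\delta\le C'\|y_t\|_\delta^{1/2}\|\dot y_t\|_\delta^{1/2},\qquad\text{hence}\qquad\|\dot y_t\|_\delta\le C'^2\|y_t\|_\delta .
\]
Since $y_0=0$, Gronwall's lemma gives $y_t=0$ for all $t$.
\end{proof}

\begin{proposition}\label{sufficient}
The section of Proposition \ref{exist} is a Kuranishi type space. If $\theta$ satisfies {\rm(L2)}, it is a local moduli space.
\end{proposition}

\begin{proof}
We have $DF(J_0)P_0=\theta_{J_0}P_0$, so Lemma \ref{minimal}(1) applies at $J_0$.

Assume (L2). For $J\in\I$ we have $DF(J)P_J=\theta_JP_J+R_J$ with $R$ regularizing. Suppose that $DF(J)P_J\zeta=0$. The vector $\zeta'=\theta_JP_J\zeta$ satisfies $P_J\zeta'=P_J\zeta$ and $\theta_JP_J\zeta'=\zeta'$. Hence $(I+R_J)\zeta'=0$, so $\zeta'=0$ and $P_J\zeta=0$. Now apply Lemma \ref{minimal}(2).
\end{proof}

\begin{proposition}\label{necessary}
If a Kuranishi type space exists, {\rm(L1)} holds. If a local moduli space exists, {\rm(L2)} holds.
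\end{proposition}

\begin{proof}
Let $\gamma$ be a local section and put $\theta^0_J=-D(\psi^{-1}\circ\gamma)(J)$. For $J\in K$ we have $D\Xi(J)=I-P_J\theta^0_J$. Differentiating $\gamma(\Xi(J\cdot g))=e$ at $g=e$ gives $\theta^0(I-P\theta^0)P=0$. So $\theta^0P$ is a projection at every point of $K$.

If $K$ is minimal at $J$, then $\Xi(J\cdot g)=J\cdot g\,\gamma(J\cdot g)$ equals $J$ for $g$ near $e$. Differentiating gives $P\theta^0P=P$ at $J$.

To pass from $K$ to $\I$, set
\[
\theta_J=\Ad_g\,\theta^0_{J\cdot g}\,g_*,\qquad g=\gamma(J).
\]
By \eqref{equiv}, each of the two identities holds for $\theta$ at $J$ as soon as it holds for $\theta^0$ at $\Xi(J)$.
\end{proof}

\subsection{Split sections}

\begin{hypothesis}\hfill
\begin{description}
\item[(L3)] There are a tame splitting $\g=E\oplus E^\perp$ and a family $\theta_J:Y\to E^\perp$ such that $\theta_JP_J=I$ on $E^\perp$ for all $J\in\I$.
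\end{description}
\end{hypothesis}

We denote by $q$ the projection onto $E$ along $E^\perp$. In practice (L3) is checked by means of the following lemma.

\begin{lemma}\label{codim}
Suppose that there are a closed subspace $\n\subset\g$ of finite codimension and a family $\theta$ such that $\theta_JP_J=I$ on $\n$ for all $J\in\I$. Then $\dim E<\infty$, and {\rm(L3)} holds for every closed complement $E^\perp$ of $E$.
\end{lemma}

\begin{proof}
We have $E\cap\n=0$, so $\dim E<\infty$. Continuous linear maps of finite rank are tame. Replacing $\n$ by $\n\cap E^\perp$ and composing $\theta$ with a projection, we may assume that $E^\perp=\n\oplus\n_1$ with $\dim\n_1<\infty$, and that $\theta$ takes values in $\n$.

The operator $\tilde P=(I-P\theta)P$ vanishes on $\n$ for $J\in\I$. At $J_0$ it is injective on $\n_1$, because $P_0$ is injective on $E^\perp$. Choose a continuous linear map $\lambda:Y\to\n_1$ with $\lambda\tilde P_{J_0}=I$ on $\n_1$, and put
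\[
\theta^1=\big(\lambda\tilde P|_{\n_1}\big)^{-1}\lambda(I-P\theta).
\]
For $J\in\I$, the operator $\theta^1P$ is zero on $\n$ and the identity on $\n_1$. So $\theta+(I-\theta P)\theta^1$ satisfies (L3).
\end{proof}

\begin{proposition}\label{gauge}
Let $\g=E\oplus E^\perp$ be a tame splitting. Let $F:(\E,J_0)\to(E^\perp,0)$ satisfy $DF(J)P_J|_{E^\perp}\equiv M_J$, where $M$ is invertible. Then $K=\I\cap F^{-1}(0)$ is a split local section. Under {\rm(L3)}, one may take $F(J)=T_\theta(J)J$.
\end{proposition}

\begin{proof}
Put $\Psi(\xi,J)=F(J')+q\xi$. By \eqref{chain}, $\partial_\xi\Psi$ is congruent to a block triangular family with diagonal blocks $I$ and $M$, which is invertible. Proposition \ref{IFT} shows that for each $J\in\I$ there is exactly one small $\xi\in E^\perp$ with $J\cdot\psi(\xi)\in K$, namely $\xi=\tau(J)$. Take $\phi(\xi)=\psi(-\xi)^{-1}$ and $\sigma=-(I-q)\tau$. The last assertion is Lemma \ref{para}(3).
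\end{proof}

\begin{proposition}\label{finite}
Every split local section $K$ is a Kuranishi type space. If moreover $\dim E<\infty$, then:
\begin{enumerate}
\item {\rm(L3)} holds.
\item $\dim E_J\le\dim E$ for all $J\in\I$, and $K$ is a local moduli space if and only if equality holds for all $J\in\I$ near $J_0$.
\item If $G$ is second countable, every path in $K$ consisting of structures equivalent to $J_0$ is constant. Every smooth family $(J_b)$ of structures equivalent to $J_0$, with $J_{b_0}=J_0$, is of the form $J_0\cdot c(b)$ near $b_0$, with $c$ smooth and $c(b_0)=e$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{split}, $D\sigma(J)P_J$ is a projection onto $E^\perp$ for $J\in K$. At $J_0$ it equals $I-q$, so Lemma \ref{minimal}(1) applies with $F=\sigma$. Assume now that $\dim E<\infty$.

(1) Put $\beta_J=\beta_\phi(\sigma(J))$. Differentiating \eqref{split} gives $D\sigma(J)P_J\beta_J=I$ on $E^\perp$ for all $J\in\I$. So $\rho=\beta\,D\sigma\,P$ is a projection onto $\beta E^\perp$, and its kernel is the image of $\nu=(I-\rho)\beta|_E$. The matrix $q\nu$ is the identity at $J_0$, so we can define
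\[
\kappa=I-\nu(q\nu)^{-1}q .
\]
This operator takes values in $E^\perp$, is the identity on $E^\perp$, and vanishes on $\im\nu$. Hence $\kappa\rho=\kappa$ on $\I$, and $\theta=\kappa\beta\,D\sigma$ satisfies (L3).

(2) For $J\in K$, the space $E_J$ lies in the kernel of the projection $D\sigma(J)P_J$, which has dimension $\dim E$. Therefore $\dim E_J\le\dim E$, and
\begin{equation}\label{equality}
\dim E_J=\dim E\iff P_J\,D\sigma(J)\,P_J=P_J .
\end{equation}
The inequality extends to $\I$, since each of its points is equivalent to a point of $K$. If equality holds on $K$, Lemma \ref{minimal}(2) applies. Conversely, if there is a local moduli space, (L2) holds. Then $I-\theta_JP_J$ is a continuous family of projections onto $E_J$, and its rank is lower semicontinuous.

(3) By \eqref{equality} and Lemma \ref{minimal}(1), $K$ is minimal at each of its points equivalent to $J_0$. So $g\mapsto J_0\cdot g$ is locally constant on the second countable space $\{g\mid J_0\cdot g\in K\}$. Thus the orbit of $J_0$ meets $K$ in a countable set, and a path in a countable metrizable space is constant. For a family $(J_b)$ we obtain $\Xi(J_b)=J_0$ near $b_0$, so $c(b)=\phi(\sigma(J_b))$ works.
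\end{proof}

Assertion (3) is the Fischer--Grauert property (FG) of \cite{MN}. It shows that $K$ is a local moduli section in their sense. For proper actions we obtain slices.

\begin{proposition}\label{proper}
Assume {\rm(L3)} and $\dim E<\infty$. For every compact subgroup $H$ of the isotropy group $G_{J_0}$, there is an $H$-invariant split Kuranishi type space $K$. If the action on $\I$ is proper and $H=G_{J_0}$, then, after shrinking $K$, the relation $K\cdot g\cap K\ne\emptyset$ implies $g\in H$.
\end{proposition}

\begin{proof}
Averaging $q$ gives an $H$-invariant complement $E^\perp$, for which (L3) holds by Lemma \ref{codim}. Let $F(J)=T_\theta(J)J$ and
\[
\bar F(J)=\int_H\Ad_hF(J\cdot h)\,dh .
\]
All estimates are uniform in $h$, by compactness. So $\bar F$ is smooth, tame and equivariant, and by \eqref{equiv}
\[
D\bar F(J)P_J=\int_H\Ad_h\,DF(J\cdot h)P_{J\cdot h}\,\Ad_h^{-1}dh\equiv I\quad\text{on }E^\perp .
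\]
Apply Proposition \ref{gauge} to $\bar F$.

Suppose that the last assertion fails. Then there are $J_n\in K$ and $g_n\notin H$ with $J_n\cdot g_n\in K$, and with $J_n$ and $J_n\cdot g_n$ tending to $J_0$. By properness and the invariance of $K$, we may assume that $g_n\to e$. Minimality gives $J_0\cdot g_n=J_0\cdot\phi(\xi_n)$, where $\xi_n=\sigma(J_0\cdot g_n)\to0$. So $g_n=h_n\phi(\xi_n)$ with $h_n\in H$. As $J_n\cdot h_n\in K$, \eqref{split} gives $\xi_n=\sigma(J_n\cdot g_n)=0$. Hence $g_n\in H$, a contradiction.
\end{proof}

Propositions \ref{exist}, \ref{sufficient}, \ref{necessary} and \ref{gauge}--\ref{proper} together give the main result.

\begin{theorem}\label{main}
Let $G$, $\E$, $\I$ and $J_0$ be as in Section \ref{setting}.
\begin{enumerate}
\item A Kuranishi type space exists if and only if {\rm(L1)} holds.
\item A local moduli space exists if and only if {\rm(L2)} holds.
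\item If {\rm(L3)} holds, a split Kuranishi type space exists. The converse is true when $\dim E<\infty$.
\item Assume {\rm(L3)} and $\dim E<\infty$. A split Kuranishi type space is a local moduli space if and only if $\dim E_J$ is constant near $J_0$ in $\I$. It has the Fischer--Grauert property if $G$ is second countable. It can be chosen invariant under any given compact subgroup of $G_{J_0}$, and to be a slice if the action is proper.
\end{enumerate}
\end{theorem}

\begin{remark}
Let $G$ be a Banach Lie group and $\E$ a Banach manifold. Hypotheses (H1) and (H3) of \cite{MN} say that the kernel and the image of $P_0$ are closed and complemented. They follow from (L1). Conversely, if $\varpi$ is a projection onto $\im P_0$, then $\theta_J=(\varpi P_J|_{E^\perp})^{-1}\varpi$ satisfies (L1) and (L3). So in this case a Kuranishi type space exists exactly when (H1) and (H3) hold.
\end{remark}

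\begin{remark}\label{manifold}
Suppose that $\I=\E$ and that $P_J|_{E^\perp}$ can be completed to an invertible family $E^\perp\times Z\to Y$, with $Z$ tame. Then the section of Proposition \ref{gauge} is a tame submanifold. Indeed, let $\mu_J:Y\to Z$ be the second component of the inverse. Up to a regularizing family, the derivative of $J\mapsto(F(J),T_\mu(J)J)$ is block triangular and invertible. So this map is a chart of $\E$.
\end{remark}

\section{Structures given by the sections of a bundle}\label{bundles}

\subsection{Setting}

Let $X$ be a compact manifold, and assume that $\g$ and $Y$ are spaces of smooth sections of vector bundles over $X$. The main case is that of the second countable tame Lie group $\Diff(X)$ acting on the sections of a natural bundle \cite[II.2.3]{Ha}. A \emph{differential family} of order $m$ is a family of differential operators of order at most $m$ whose coefficients are smooth tame functions of $J$. It is \emph{elliptic} if its symbol of order $m$ at $J_0$ is injective.

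\subsection{The case of a differential operator}

\begin{hypothesis}\hfill
\begin{description}
\item[(Ldiff)] There are a family $A_J$ and an elliptic differential family $D_J$ such that $A_JP_J=D_J$ for all $J\in\I$.
\end{description}
\end{hypothesis}

\begin{theorem}\label{mainsmooth}
Assume {\rm(Ldiff)}. Then $\dim E<\infty$ and {\rm(L3)} holds. Hence there is a split Kuranishi type space for $C^\infty$ structures, and Theorem \ref{main}{\rm(4)} applies. If $P_J$ is itself an elliptic differential family, then
\[
K=\{J\in\I\mid P_0^*J=0\}
\]
is a split Kuranishi type space, where $P_0^*$ is the formal adjoint.
\end{theorem}

\begin{proof}
Put $D_0=D_{J_0}$. Let $\pi$ be the $L^2$ projection onto the finite-dimensional space $\ker D_0$, and let $\n=\ker\pi$. For $J$ near $J_0$, the operator $D_0^*D_J$ has invertible symbol and takes values in $\n$. The map
\[
(\xi,x)\in\g\times\ker D_0\longmapsto(D_0^*D_J\xi+x,\ \pi\xi)\in\g\times\ker D_0
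\]
is bijective at $J_0$. By \cite[II.3.3.3]{Ha}, such a finite-dimensional extension of an elliptic family is invertible near any point where it is bijective. So $M_J=D_0^*D_J|_\n$ is an invertible family of endomorphisms of $\n$. Lemma \ref{codim} now applies to $\theta_J=M_J^{-1}D_0^*A_J$. If $D=P$, apply Proposition \ref{gauge} to $F(J)=P_0^*J$.
\end{proof}

Thus none of the hypotheses (H4)--(H8) and (FG) of \cite{MN} is needed in the elliptic case.

\begin{remark}
It matters that our identities are required only on $\I$. Let $\E$ consist of the nondegenerate two-forms and $\I$ of the closed ones. On $\I$ we have $P_\omega\xi=d\,i_\xi\omega$. If $\mathbb G$ is a Green operator, then $\theta_\omega=\omega^{-1}d^*\mathbb G$ satisfies (L2). So Theorem \ref{main} includes the local moduli of symplectic forms, where the isotropy is infinite-dimensional.
\end{remark}

\section{Examples}\label{examples}

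\subsection{CR structures}

Let $\dim X=2n+1\geq3$ and $G=\Diff(X)$. Let $\E$ be the set of complex subbundles $L\subset T_{\mathbb C}X$ of rank $n$ with $L\cap\bar L=0$, and let $\I$ be the set of involutive ones. Up to an algebraic isomorphism, $P_L\xi$ is the tensor $Z\in L\mapsto[Z,\xi]\bmod L$. This operator is not elliptic.

\begin{theorem}
A Levi-nondegenerate CR structure $L_0$, of any signature, satisfies {\rm(Ldiff)}. It has a split Kuranishi type space with the Fischer--Grauert property, which is a local moduli space if and only if the dimension of the algebra of infinitesimal automorphisms is constant near $L_0$ in $\I$.
\end{theorem}

\begin{proof}
That such structures are of finite type is classical \cite{CM}. We need a version which is uniform in $L$. Locally, fix a real vector field $V$ transverse to $L_0\oplus\bar L_0$. For $L$ near $L_0$, let $\eta$ be the one-form vanishing on $L\oplus\bar L$ with $\eta(V)=1$. Choose frames $Z_\alpha$ of $L$ and $W_\alpha$ of $\bar L$, depending smoothly on the one-jet of $L$, such that $\eta([Z_\alpha,W_\beta])=\delta_{\alpha\beta}$. Give weight $1$ to $Z_\alpha$ and $W_\alpha$, and weight $2$ to $V$.

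Let $L\in\I$ and write $\xi=fV+\sum(a_\alpha Z_\alpha+b_\alpha W_\alpha)$. We compute modulo the components of $P_L\xi$, their conjugates and their derivatives. Since $\xi$ is real, $[Z_\beta,\xi]$ is then zero modulo $L$, and $[W_\beta,\xi]$ is zero modulo $\bar L$. The $V$-components show that $b_\beta+Z_\beta f$ and $a_\beta-W_\beta f$ are multiples of $f$. The other components then show that $Z_\beta Z_\gamma f$ and $W_\beta W_\gamma f$ are combinations of derivatives of $f$ of weight at most $1$.

The graded algebra of the weight filtration is generated over the functions by the enveloping algebra of the Heisenberg algebra, in which $[Z_\alpha,W_\beta]=\delta_{\alpha\beta}V$ and the other brackets vanish. Let $\mathcal J$ be the left ideal generated by the $Z_\beta Z_\gamma$ and the $W_\beta W_\gamma$. The identity
\[
Z_1^3W_1^2=W_1^2Z_1^3+6VW_1Z_1^2+6V^2Z_1
\]
gives $V^2Z_1\in\mathcal J$. Similarly $V^2W_1\in\mathcal J$, and so $V^3=V^2[Z_1,W_1]\in\mathcal J$. Commuting $Z_\beta$ to the left shows that $W^aZ_\beta\in\mathcal J$ for every multi-index $a$ with $|a|\ge3$. So a monomial $V^cW^aZ^b$ lies in $\mathcal J$ unless $c\le2$, $|a|\le2$ and $|b|\le1$. In particular $\mathcal J$ contains all homogeneous elements of weight at least $8$.

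By induction on the weight, every derivative of $f$, hence of $\xi$, reduces to derivatives of $f=\eta(\xi)$ of order at most $7$. Using a partition of unity and taking real parts, we obtain
\[
\nabla^8\xi+B_L\xi=A_LP_L\xi\qquad(L\in\I),
\]
where $A_L$ and $B_L$ are differential operators and $B_L$ has order at most $7$. Their coefficients are built polynomially from the frames, their structure functions and derivatives of these. They are therefore smooth functions of a finite jet of $L$, defined for all $L\in\E$ near $L_0$. Take $D_L=\nabla^8+B_L$ and apply Theorem \ref{mainsmooth}.
\end{proof}

\subsection{Structurally stable diffeomorphisms}

Let $G=\E=\I=\Diff(X)$, with $f\cdot g=g^{-1}fg$. Identifying the tangent spaces of $\E$ with $\g$ by translation, we get
\[
P_f\xi=\xi-f^*\xi .
\]
This is not a differential operator. We assume that $f_0$ satisfies
\begin{equation}\label{ST}
T_xX=\{v\mid\lim_{n\to+\infty}|Df_0^nv|=0\}+\{v\mid\lim_{n\to-\infty}|Df_0^nv|=0\}\quad\text{for all }x\in X.
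\end{equation}
This holds under Axiom A and strong transversality. Hence it holds for every $C^1$ structurally stable diffeomorphism \cite{Ma,Ro}, in particular for Anosov and Morse--Smale diffeomorphisms. The action is not proper at $f_0$, since the powers of $f_0$ form a noncompact subgroup of the isotropy group. For the classification of Anosov diffeomorphisms of $\mathbb T^2$ up to smooth conjugacy, by other means, see \cite{Ca}.

\begin{theorem}
If $f_0$ satisfies \eqref{ST}, then $\dim E<\infty$ and {\rm(L3)} holds. So $f_0$ has a split Kuranishi type space $K$ for smooth conjugacy, with the Fischer--Grauert property. If $f_0$ preserves no nonzero smooth vector field, for instance if it is Anosov, then $K$ is a local moduli space and $\Diff(X)$ is isomorphic near $f_0$ to $\g\times K$.
\end{theorem}

\begin{proof}
We prove an inequality of Lasota--Yorke type with microlocal cutoffs, in the spirit of \cite{BT}, keeping track of the dependence on $f$. Fix a Riemannian metric. Put $\|\xi\|_k^2=\sum_{j\le k}\|\nabla^j\xi\|^2_{L^2}$, and let $|f|_k$ be one plus the $C^k$ norm of $f$ in the chart. Constants without a subscript do not depend on $k$.

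Let $\zeta\in T_x^*X$ be a unit covector. By \eqref{ST} there are $v\in T_xX$ and $n\in\mathbb Z$ with $\zeta(v)=1$ and $|Df_0^nv|<1/8$. Extend $v$ to a vector field and cut it off. By compactness we obtain finitely many vector fields $w_i$ and integers $n_i$ such that the sets $\{|\zeta(w_i)|>1/2\}$ cover the unit cotangent bundle, and
\[
|Df^{n_i}w_i|<1/8\quad\text{on }X,\text{ for all }f\text{ near }f_0 .
\]
Choose pseudodifferential operators $\Lambda_i$ of order $0$ on $\g$ with $\sum\Lambda_i=I$, whose principal symbols $\chi_i$ form a scalar partition of unity subordinate to this cover. They do not depend on $f$. Put
\[
\mathcal T_f=\sum_i\Lambda_i\,(f^{n_i})^* .
\]
Each $I-(f^n)^*$ is the composition of $P_f$ with a finite sum of operators $\pm(f^j)^*$. Hence $I-\mathcal T_f=A_fP_f$ for a family $A_f$.

Modulo operators of order $k-1$, the operator $\nabla^k\Lambda_i$ is the composition of $\nabla_{w_i}^k$ with an operator of order $0$ and principal symbol $\chi_i\,\zeta^{\otimes k}/\zeta(w_i)^k$. This symbol has norm at most $2^k$. The standard $L^2$ bound for operators of order $0$ in terms of the principal symbol gives
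\begin{equation}\label{micro}
\|\Lambda_iu\|_k\le2^{k+1}\|\nabla_{w_i}^ku\|_0+C_k\|u\|_{k-1}.
\end{equation}
Let $h=f^{n_i}$. By the chain rule,
\[
\nabla_{w_i}^k(h^*\xi)=Dh^{-1}(\nabla^k\xi\circ h)(Dh\,w_i,\dots,Dh\,w_i)+\sum_{j<k}c_j\cdot(\nabla^j\xi\circ h).
\]
The first term has $L^2$ norm at most $C8^{-k}\|\xi\|_k$. The coefficient $c_j$ is a sum of products of derivatives of $Dh$ of total order at most $k-j$, with bounded factors. So $|c_j|\le C_k|f|_{k-j+1}$ by interpolation. The remaining terms, and also $\|h^*\xi\|_{k-1}$, are therefore bounded by
\[
C_k\sum_{j<k}|f|_{k-j+1}\|\xi\|_j\le C'_k\big(|f|_2\|\xi\|_{k-1}+|f|_{k+1}\|\xi\|_0\big),
\]
again by interpolation. We may assume that $|f|_2$ is bounded. With \eqref{micro}, this gives
\[
\|\mathcal T_f\xi\|_k\le C4^{-k}\|\xi\|_k+C_k\big(\|\xi\|_{k-1}+|f|_{k+1}\|\xi\|_0\big).
\]
Interpolating $\|\xi\|_{k-1}$ once more, we find $k_0$ such that
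\begin{equation}\label{LY}
\|\mathcal T_f\xi\|_k\le\tfrac14\|\xi\|_k+C_k|f|_{k+1}\|\xi\|_0\qquad\text{for all }k\ge k_0 .
\end{equation}

We may also assume that $|f|_{k_0+1}$ is bounded. Let $\pi$ be the projection, orthogonal for $\|\cdot\|_{k_0}$, onto a finite-dimensional subspace of $\g$. By Rellich's theorem this subspace can be chosen so that $\|\xi\|_0/\|\xi\|_{k_0}$ is as small as we wish on $\ker\pi$. Then \eqref{LY} shows that $\mathcal T'_f=\mathcal T_f(I-\pi)$ satisfies
\[
\|\mathcal T'_f\xi\|_{k_0}\le\tfrac12\|\xi\|_{k_0},\qquad
\|\mathcal T'_f\xi\|_k\le\tfrac14\|\xi\|_k+C_k|f|_{k+1}\|\xi\|_{k_0}\quad(k\geq k_0).
\]
By induction on $j$,
\[
\|(\mathcal T'_f)^j\xi\|_k\le2^{-j}\big(\|\xi\|_k+4C_k|f|_{k+1}\|\xi\|_{k_0}\big).
\]
So the Neumann series gives a continuous tame inverse of $I-\mathcal T'_f$, and this family is invertible. The family $\theta_f=(I-\mathcal T'_f)^{-1}A_f$ satisfies $\theta_fP_f=I$ on $\ker\pi$. Lemma \ref{codim} and Theorem \ref{main} finish the proof.
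\end{proof}

\subsection{Two counterexamples}

One might hope that a tame generalized inverse of $P_0$ alone would be enough, as it is in the Banach case. This is false.

\begin{example}
Let $G$ be the additive group $C^\infty(S^1)$ and let $\I=\E=\mathbb R\times C^\infty(S^1)$. Fix an even smooth function $\chi$ of compact support with $\chi(0)=1$. Let $D_t$ multiply the $n$-th Fourier coefficient by $\chi(tn)$. The action $(t,y)\cdot\xi=(t,y+D_t\xi)$ is smooth and tame. At $J_0=(0,0)$ the isotropy group is trivial, and $P_0$ is a tame isomorphism onto a closed hyperplane.

Nevertheless there is no Kuranishi type space. Otherwise (L1) would give a continuous family of projections $Q_t=\theta_{(t,0)}P_{(t,0)}$ with $Q_0=I$. For $t>0$, $Q_t$ vanishes on all but $O(1/t)$ Fourier modes. Its rank is then its trace, which is locally a finite sum of continuous functions of $t$. So the rank is finite and constant for small $t>0$. This contradicts $Q_t\xi\to\xi$ for all $\xi$.
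\end{example}

The Fischer--Grauert property needs finite-dimensional isotropy, even for Hilbert manifolds.

\begin{example}
Let $J_0$ be the sequence indexed by $\mathbb Z$ which equals $1$ for $n<0$ and $0$ for $n\ge0$. Let $\I=\E=J_0+\ell^2(\mathbb Z)$. The second countable group $G=\ell^2(\mathbb Z)\rtimes\mathbb Z$ acts by the multiplications $(x_n)\mapsto(\ee^{a_n}x_n)$ and by shifts. Then $K=J_0+\ell^2(\mathbb Z_{\geq0})$ is a split Kuranishi type space. Let $\epsilon_0$ be the basis vector of index $0$. The path $J_0+t\epsilon_0$, $t\ge0$, lies in $K$ and in the orbit of $J_0$. It is not of the form $J_0\cdot c(t)$ with $c$ continuous and $c(0)=e$, because the identity component of $G$ preserves the set of vanishing coordinates.
\end{example}

\section{Deforming Sasakian manifolds}\label{sasaki}

\subsection{Background}

Let $X$ be compact and connected, of dimension at least $3$, and let $G=\Diff(X)$. A Sasakian structure is determined by its metric and its Reeb vector field $\rho$. We denote its contact form by $\eta$. Let $\E$ be the space of pairs consisting of a metric and a vector field, and let $\I$ be the subset of Sasakian pairs. Then $P_J$ is elliptic, since its first component is the Killing operator, and the action is proper \cite{Eb}. The space $E_J$ is the Lie algebra of the compact group $\Aut(J)$, and it contains $\rho$.

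We use two facts from \cite[Chapter 7]{BG}. First, every Sasakian structure is a $C^\infty$ limit of quasi-regular ones, for which the space $X/\rho$ of Reeb orbits is a compact complex orbifold. Second, if $\varphi$ is a basic function and $t$ is small, then $\eta+t\,d^c\varphi$ is the contact form of a Sasakian structure with the same Reeb field and the same transverse complex structure.

\subsection{General deformations}

Kuranishi type spaces for Sasakian structures were constructed in \cite{MN}. They are shown there to be local moduli spaces when there is no nonzero basic holomorphic vector field. The exact condition is the following.

\begin{theorem}
Every Sasakian structure $J_0$ has a split Kuranishi type space $K$ which is a slice and has the Fischer--Grauert property. If $\dim\Aut(J_0)=1$, then $K$ is a local moduli space. If $\dim\Aut(J_0)>1$, there is no local moduli space at $J_0$. The first case occurs on an open dense subset of $\I$.
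\end{theorem}

\begin{proof}
The first assertion follows from Theorems \ref{mainsmooth} and \ref{main}. If $\dim E=1$, then $1\le\dim E_J\le\dim E$ near $J_0$, so $K$ is a local moduli space.

Suppose that $\dim E\ge2$ and that a local moduli space exists. By (L2), $I-\theta_JP_J$ is a projection onto $E_J$, and its rank is at least $2$ near $J_0$. Choose a quasi-regular structure $J_1$ near $J_0$, with Reeb field $\rho$ and contact form $\eta$, and choose $\xi\in E_{J_1}\setminus\mathbb R\rho$. If $\xi=h\rho$, then $0=\mathcal L_\xi\eta=dh$, which is excluded. So $\xi$ induces a nonzero holomorphic vector field on $X/\rho$.

Given a basic function $\varphi$, let $J(t)$ be the structure with contact form $\eta_t=\eta+t\,d^c\varphi$. Then
\[
\xi_t=(I-\theta_{J(t)}P_{J(t)})\xi
\]
is a smooth path of infinitesimal automorphisms of $J(t)$, with $\xi_0=\xi$. Differentiating $\mathcal L_{\xi_t}d\eta_t=0$ at $t=0$ gives
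\[
dd^c(\xi\varphi)=-\mathcal L_{\dot\xi_0}d\eta .
\]
All the $\xi_t$ commute with $\rho$ and preserve the same transverse complex structure. So $\dot\xi_0$ induces a holomorphic vector field on $X/\rho$, and the right-hand side depends only on this induced field. It therefore lies in a finite-dimensional space independent of $\varphi$. The kernel of $dd^c$ on $X/\rho$ consists of the constants, so $\varphi\mapsto\xi\varphi$ has finite rank on basic functions. But there are infinitely many basic functions with disjoint supports and $\xi\varphi\ne0$. This is a contradiction.

Finally, $\dim E_J$ is upper semicontinuous, so the first case is open. Any nonempty open subset of $\I$ contains a point where $\dim E_J$ is minimal, hence locally constant. A local moduli space exists at such a point, so the dimension there is $1$.
\end{proof}

\end{document}
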